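\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\RR}{\mathcal R}

\title{Tur\'an numbers of expansions of graphs of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G^+$ be the $3$-uniform expansion of a graph $G$, and let $\sigma(G)$ be the minimum size of a crosscut of $G^+$, that is, of a set meeting every hyperedge exactly once. Kostochka, Mubayi and Verstra\"ete asked whether
\[
\ex_3(n,G^+)=(\sigma(G)-1+o(1))\binom n2
\]
for every graph $G$ of treewidth two. They proved this formula for forests, for cycles, and when $\sigma(G)=2$.

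In this paper, we determine $\ex_3(n,G^+)$ up to an absolute constant factor for every graph $G$ of treewidth two. The coefficient of $n^2$ has the order of a parameter $\beta(G)$, the linear Tur\'an density of the graphs obtained from $G^+$ by deleting a crosscut. For bipartite $G$, we obtain the sharper estimate $(\beta(G)/2+O(\sigma(G)))\binom n2$. The answer to the question is negative: the coefficient is unbounded already for $\sigma(G)=5$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A \emph{$3$-graph} is a family of $3$-element sets, called hyperedges. For a $3$-graph $F$, the Tur\'an number $\ex_3(n,F)$ is the largest size of a $3$-graph on $n$ vertices with no copy of $F$. The \emph{expansion} $G^+$ of a graph $G$ is obtained by adding to each edge of $G$ its own new vertex. Throughout, $G$ has at least one edge and no isolated vertices.

Following Frankl and F\"uredi~\cite{FF}, a \emph{crosscut} of $G^+$ is a set of vertices that meets every hyperedge in exactly one vertex. Let $\sigma(G)$ be the minimum size of a crosscut. The triples having exactly one vertex in a fixed set of size $\sigma(G)-1$ contain no copy of $G^+$, so
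\begin{equation}\label{eq:crosscut}
\ex_3(n,G^+)\ge(\sigma(G)-1+o(1))\binom n2 .
\end{equation}
Deciding when equality holds in~\eqref{eq:crosscut} is a central problem on expansions; see the survey of Mubayi and Verstra\"ete~\cite{MV}.

Frankl and F\"uredi~\cite{FF} proved equality for the triangle. Kostochka, Mubayi and Verstra\"ete proved it for paths and longer cycles~\cite{KMV1}, and then for all forests~\cite{KMV2}, confirming a conjecture of F\"uredi~\cite{F}. They also proved it whenever $\sigma(G)=2$~\cite{KMV2}. More recently, Cheng, Gerbner and Hama Karim~\cite{CGH} determined the Tur\'an number of the expansion of a book. On the other hand, equality fails for $K_{3,m}$ with $m$ large, and in general $\ex_3(n,G^+)$ need not be quadratic~\cite{KMV3}.

All the graphs in these positive results have treewidth at most two. For every such graph, a greedy embedding gives
\begin{equation}\label{eq:greedy}
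\ex_3(n,G^+)\le v(G^+)\binom n2 .
\end{equation}
The ratio between the bounds~\eqref{eq:greedy} and~\eqref{eq:crosscut} can be arbitrarily large. The following question was raised in~\cite{KMV3} and appears as Problem~A in~\cite{MV}.

\begin{quest}[Kostochka, Mubayi and Verstra\"ete~\cite{KMV3}]\label{q}
Does equality hold in~\eqref{eq:crosscut} for every graph $G$ of treewidth two?
\end{quest}

\subsection{Main results}
If $S$ is a crosscut of $G^+$, of any size, then the pairs $e\setminus S$ with $e\in G^+$ form a graph. We call it the \emph{residual} of $S$. Let $\RR(G)$ be the family of all residuals, and let $\ex(m,\RR(G))$ be the largest number of edges in an $m$-vertex graph containing none of them. Put
\[
\beta(G):=\lim_{m\to\infty}\frac{\ex(m,\RR(G))}{m}.
\]
For graphs of treewidth at most two, this limit exists, is finite, and is at least $\sigma(G)-1$; see Section~\ref{sec:tools}. Our main result shows that it determines the Tur\'an number up to a factor independent of $G$.

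\begin{theorem}\label{thm:main}
Let $G$ have treewidth at most two, and write $\beta=\beta(G)$ and $\sigma=\sigma(G)$. Then
\[
\Bigl(\frac\beta2+o(1)\Bigr)\binom n2\le\ex_3(n,G^+)\le(5\beta+18\sigma+o(1))\binom n2 .
\]
In particular, if $G$ is not a star, then $\beta n^2/5\le\ex_3(n,G^+)\le21\beta n^2$ for all sufficiently large $n$.
\end{theorem}

For bipartite graphs, the lower bound is correct up to an additive term depending only on $\sigma$.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite and has treewidth at most two, then
\[
\ex_3(n,G^+)\le\Bigl(\frac{\beta(G)}2+4(\sigma(G)-1)+o(1)\Bigr)\binom n2 .
\]
\end{theorem}

The parameter $\beta$ can be much larger than $\sigma$. To form the graph $A_k$, take a triangle $abc$, a vertex $u$ joined to $a$ and $b$, and a vertex $v$ joined to $c$. Then attach leaves to $u$ and $v$ until both have degree $k$. To form $B_k$, join each vertex of a $4$-cycle to its own new vertex, and attach leaves to the four new vertices until each has degree $k$. Both graphs are outerplanar, and $B_k$ is bipartite with only one cycle. They answer Question~\ref{q} in the negative.

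\begin{corollary}\label{cor:examples}
Let $k\ge27$. Then $\sigma(A_k)=5$ and $\sigma(B_k)=8$, whereas
\[
\ex_3(n,A_k^+)\ge\Bigl(\frac{k-1}2+o(1)\Bigr)\binom n2
\]
and
\[
\Bigl(\frac{k-1}4+o(1)\Bigr)\binom n2\le\ex_3(n,B_k^+)\le\Bigl(\frac{k-1}4+28+o(1)\Bigr)\binom n2 .
\]
\end{corollary}

Theorem~\ref{thm:main} also identifies which crosscuts do control the Tur\'an number. Let $\varphi(G)$ be the minimum size of a crosscut whose residual is a forest.

\begin{corollary}\label{cor:forest}
If $G$ has treewidth at most two and is not a star, then, for all sufficiently large $n$,
\[
\tfrac1{10}\sqrt{\varphi(G)}\,n^2\le\ex_3(n,G^+)\le27\,\varphi(G)\,n^2 .
\]
Thus the coefficient of $n^2$ is bounded on a class of such graphs if and only if $\varphi$ is bounded on that class.
\end{corollary}

The lower bounds come from joining every edge of a graph to every vertex of a large set. This construction was used in~\cite{KMV3}, with a dense graph of large girth, to obtain superquadratic bounds. Our upper bounds use full subhypergraphs and shadows as in~\cite{KMV1,KMV2}. They also separate pairs by codegree, an idea going back to~\cite{FF}. In the bipartite case we record the vertex sets of link graphs in a digraph, as Balogh, Garcia and Methuku~\cite{BGM} did when counting $3$-graphs without a linear triangle. The main new ingredient is the embedding argument in Sections~\ref{sec:frames} and~\ref{sec:sublinear}. Its cost depends on $\sigma$ and $\beta$, and not on the size of $G$.

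\subsection{Organization of the paper}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:tools} contains the preliminary lemmas. The embedding lemma is proved in Section~\ref{sec:frames}. Sections~\ref{sec:sublinear} and~\ref{sec:huge} bound the three parts into which we divide a $G^+$-free $3$-graph, and Section~\ref{sec:bip} improves two of these bounds for bipartite $G$. We deduce the main results in Section~\ref{sec:proofs} and list some open problems in Section~\ref{sec:remarks}.

\subsection{Notation}
We identify graphs and $3$-graphs with their edge sets. Let $H$ be a $3$-graph. Put $N_H(xy):=\{z:xyz\in H\}$. The \emph{codegree} of $xy$ is $d_H(xy):=|N_H(xy)|$, and $\Delta_2(H)$ is the maximum codegree. The \emph{shadow} $\partial H$ is the graph of pairs of positive codegree. Two vertices are \emph{adjacent in $H$} if they form such a pair. We call $H$ \emph{$d$-full} if every pair in $\partial H$ has codegree at least $d$. For a graph $P$ and a set $Z$ disjoint from its edges, let
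\[
Z*P:=\{\{z\}\cup e: z\in Z,\ e\in P\}.
\]
A graph is \emph{$\RR$-free} if it contains no residual.

From now on, $G$ is a fixed graph of treewidth at most two, and
\[
t:=v(G^+),\qquad\sigma:=\sigma(G),\qquad\RR:=\RR(G),\qquad\beta:=\beta(G).
\]
Constants in the proofs may depend on $G$. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and $G$.

\section{Proof overview}\label{sec:overview}

Let $H$ be a $G^+$-free $3$-graph on $n$ vertices. Call a pair \emph{huge} if its codegree exceeds $\delta n$, where $\delta$ is small. The huge pairs form a graph $Q$ with $O(n)$ edges. Let $Y$ be the set of vertices whose degree in $Q$ exceeds a large constant. We divide $H$ into three parts and bound them as in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Hyperedges} & \textbf{General $G$} & \textbf{Bipartite $G$}\\ \hline
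with no huge pair & $(\beta+18\sigma)\binom n2$ & $0$\\ \hline
with a huge pair meeting $Y$ & $\beta n^2$ & $(\sigma-1)n^2$\\ \hline
all others & $\beta n^2$ & $(\beta/4+\sigma-1)n^2$\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds for the three parts, up to an arbitrarily small multiple of $n^2$.}\label{tab}
\end{table}

\subsection{Hyperedges with no huge pair}
The graph $G$ has a core of at most $3\sigma$ vertices. Every other vertex is joined only to one or two vertices of an independent set $I$ in the core. The core can be embedded greedily in a $9\sigma$-full $3$-graph. The difficulty is that two vertices of $I$ may need far more than $\sigma$ common neighbours.

We therefore place such vertices on the same side of a \emph{frame}, a large complete bipartite subgraph of the shadow with many disjoint extensions. We show that, after deleting at most $(\beta+18\sigma+\varepsilon)\binom n2$ hyperedges, a suitable frame is available at every pair of the shadow. Hence nothing can remain.

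\subsection{Hyperedges with a huge pair}
Here we look for $t$ vertices whose links contain the same copy of a residual. For huge pairs meeting $Y$, we can intersect the links without losing density, because $Y$ is small. The remaining huge pairs form a graph of bounded degree. A link that is too dense in this graph contains a positive proportion of all copies of some residual, so some copy lies in many links.

For bipartite $G$, we draw an arc $x\to z$ when $x$ lies in the dense part of the link of $z$. We show that this digraph has at most $(1/4+o(1))n^2$ arcs, which gives the factor $1/4$ in the table.

\section{Tools}\label{sec:tools}

\subsection{Treewidth two}
A \emph{$2$-tree} is a graph with a vertex ordering $v_1,\dots,v_m$ in which $v_1v_2$ is an edge and every later vertex has exactly two earlier neighbours, which are adjacent. A graph on $m\ge2$ vertices has treewidth at most two if and only if it is a spanning subgraph of a $2$-tree. Such a graph has at most $2m$ edges, and all its minors have treewidth at most two.

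The next lemma is the standard argument behind~\eqref{eq:greedy}; see~\cite{KMV3,MV}.

\begin{lemma}\label{lem:shadow}
Every $G^+$-free $3$-graph $H$ satisfies $|H|\le t|\partial H|$. If $H$ has $n$ vertices and $K>0$, then at most $2tn^2/K$ pairs have codegree greater than $K$.
\end{lemma}

\begin{proof}
Repeatedly delete all hyperedges through a pair whose current codegree is positive and at most $t$. If $|H|>t|\partial H|$, a nonempty $t$-full $3$-graph remains. In its shadow we can embed, one vertex at a time, a $2$-tree on $V(G)$ containing $G$. We can then extend the edges of $G$ one at a time. Fewer than $t$ vertices are forbidden at each step, so this produces $G^+$, a contradiction. The second assertion follows because the codegrees sum to $3|H|\le3t\binom n2$.
\end{proof}

For a crosscut $S$, the set $I:=S\cap V(G)$ is independent in $G$. The rest of $S$ consists of the new vertices on the edges of $G-I$. Hence $|S|=|I|+|E(G-I)|$, and the residual of $S$ is obtained from $G-I$ by attaching pendant edges. In particular, if $G$ is bipartite, then so is every residual.

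\begin{lemma}\label{lem:core}
Let $S$ be a crosscut and $I=S\cap V(G)$. There is a set $U$ with $I\subseteq U\subseteq V(G)$ and $|U|\le3|S|$ such that every vertex of $G$ outside $U$ has one or two neighbours, all of them in $I$.
\end{lemma}

\begin{proof}
Let $U_1$ be the set of non-isolated vertices of $G-I$. Let $U_2$ be the set of isolated vertices of $G-I$ with at least three neighbours in $I$. Counting the edges of $G[I\cup U_2]$ gives $3|U_2|\le2(|I|+|U_2|)$, so $|U_2|\le2|I|$. Since $|U_1|\le2|E(G-I)|$, we may take $U:=I\cup U_1\cup U_2$.
\end{proof}

\subsection{Set systems}
A list of sets is a \emph{sunflower} if all pairwise intersections equal the same set, called the \emph{kernel}. Repetitions are allowed.

\begin{lemma}[Erd\H os--Rado~\cite{ER}]\label{lem:sunflower}
For all integers $k,T\ge2$ there is $N\ge T$ such that every list of $N$ sets of size $k$ contains a sunflower with $T$ members.
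\end{lemma}

We also use the double count of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} in the following form.

\begin{lemma}\label{lem:intersect}
For every $\eta>0$ and positive integer $N$ there are $M$ and $\gamma>0$ with the following property. Among any $M$ subsets of a finite set $\Omega$, each of size at least $\eta|\Omega|$, some $N$ have at least $\gamma|\Omega|$ common elements.
\end{lemma}

\begin{proof}
Take $M:=\lceil N/\eta\rceil$. On average, an element of $\Omega$ lies in at least $N$ of the sets. By convexity, the $\binom MN$ intersections have total size at least $|\Omega|$.
\end{proof}

\subsection{Residuals}

\begin{lemma}\label{lem:cone}
If $P$ is $\RR$-free, then $Z*P$ is $G^+$-free. The converse holds when $|Z|\ge t$.
\end{lemma}

\begin{proof}
A copy of $G^+$ in $Z*P$ meets $Z$ in a crosscut whose residual lies in $P$. Conversely, a copy of the residual of $S$ in $P$ extends to a copy of $G^+$ by any injection of $S$ into $Z$.
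\end{proof}

Taking $|Z|=m$ and applying Lemma~\ref{lem:shadow}, we obtain $\ex(m,\RR)\le2tm$. Residuals may be disconnected, so the existence of $\beta$ needs a short argument.

\begin{lemma}\label{lem:limit}
The sequence $\ex(m,\RR)/m$ converges.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $P$ be an extremal graph on $m$ vertices. Given $C\subseteq V(P)$, a \emph{piece} is a nonempty set of at most $t$ vertices outside $C$. Pieces $X,X'$ have the same \emph{type} if some isomorphism from $P[C\cup X]$ to $P[C\cup X']$ fixes $C$ pointwise.

While some type occurs but does not have $t$ disjoint pieces, delete the vertices of a maximal disjoint collection of its pieces. Each type is treated at most once. Thus the set $D(C)$ of deleted vertices has size bounded in terms of $|C|$ and $t$.

Put $C_0:=\emptyset$ and $C_{i+1}:=C_i\cup D(C_i)$. Since $|P|\le2tm$, there is $i\le2t/\varepsilon$ for which at most $\varepsilon m$ edges meet $D(C_i)$ and avoid $C_i$. Let $P':=P-D(C_i)$, and glue $\lfloor n/m\rfloor$ copies of $P'$ along $C_i$. Any subgraph of the resulting graph on at most $t$ vertices embeds in $P'$: replace its pieces in the different copies, greedily, by disjoint pieces of the same types. Hence the glued graph is $\RR$-free, and
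\[
\liminf_{n\to\infty}\frac{\ex(n,\RR)}n\ge\frac{\ex(m,\RR)-\varepsilon m-O_\varepsilon(1)}m .
\]
Take the upper limit as $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:biclique}
We have $\beta\ge\sigma-1$. Moreover, if some crosscut of size $s$ has a bipartite residual, then the following hold.
\begin{enumerate}[label=\textnormal{(A\arabic*)},itemsep=3pt]
\item\label{A1} The graph $K_{s,t}$ contains a residual.
\item\label{A2} In an $\RR$-free graph on $m$ vertices, every set of at most $t$ vertices meets at most $(s-1)m+O(1)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A copy of $G^+$ in $Z*K_{\sigma-1,m}$ would have a crosscut of size less than $\sigma$. So $K_{\sigma-1,m}$ is $\RR$-free by Lemma~\ref{lem:cone}, and $\beta\ge\sigma-1$.

Under the additional hypothesis, $G^+$ is $3$-partite with a part of size $s$. It is therefore contained in $Z*K_{s,t}$ when $|Z|=t$, which gives~\ref{A1}. By~\ref{A1}, at most $t\binom ts$ vertices have $s$ or more neighbours in a given set of at most $t$ vertices. This gives~\ref{A2}.
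\end{proof}

\begin{lemma}\label{lem:lopsided}
Let $k=\lfloor\beta\rfloor+1$, or let $G$ be bipartite and $k=\sigma$. There is $c>0$ such that the following holds. If $P$ is a bipartite graph with parts $W$ and $Y$, where $|W|\ge1/c$ and $|Y|\le c|W|$, and every vertex of $W$ has degree at least $k$, then $P$ contains a residual.
\end{lemma}

\begin{proof}
If $k=\lfloor\beta\rfloor+1$, then $|P|\ge k\,v(P)/(1+c)>\ex(v(P),\RR)$ for small $c$.

Now let $G$ be bipartite and $k=\sigma$. Let $Y'$ consist of the vertices of $Y$ of degree at least $t$. Suppose that $|Y'|\ge t$, and take $|Z|=t$. All pairs between $Y'$ and $Z$ have codegree at least $t$ in $Z*P$. We embed $G$ in these pairs, extend its edges greedily, and apply Lemma~\ref{lem:cone}.

Suppose instead that $|Y'|<t$. At least $|W|-t|Y|\ge|W|/2$ vertices of $W$ have all their neighbours in $Y'$. By the pigeonhole principle, $P$ contains $K_{\sigma,t}$, and~\ref{A1} applies.
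\end{proof}

\section{Constructing expansions from frames}\label{sec:frames}

Throughout this section and the next, let $T:=4t$.

\begin{definition}
Let $H$ be a $3$-graph. A vertex $b$ \emph{sees} a set $A$ if $b\notin A$ and there are pairwise disjoint $2$-element sets $E(a,b)\subseteq N_H(ab)$, one for each $a\in A$. A \emph{frame} is a pair $(A,B)$ of $T$-element sets such that every vertex of $B$ sees $A$. An ordered pair $(x,z)$ is \emph{framed} if there is a frame $(A,B)$ such that $z\in B$ and $x$ is adjacent to every vertex of $B$.
\end{definition}

\begin{lemma}\label{lem:embed}
Let $H$ be a nonempty $9\sigma$-full $3$-graph in which every ordered pair of adjacent vertices is framed. Then $H$ contains $G^+$.
\end{lemma}

\begin{proof}
Take $I$ and $U$ from Lemma~\ref{lem:core} for a minimum crosscut. For every vertex outside $U$ with two neighbours, add to $G[U]$ the edge joining those neighbours. The resulting graph is a minor of $G$. After adding isolated vertices if necessary, we extend it to a $2$-tree $J$ on $3\sigma$ vertices. Call an edge of $J$ \emph{virtual} if both its ends lie in $I$, and \emph{real} otherwise. All edges of $G[U]$ are real, since $I$ is independent in $G$.

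We first construct an injection $\psi\colon V(J)\to V(H)$ with the following properties.
\begin{enumerate}[label=\textnormal{(B\arabic*)},itemsep=3pt]
\item\label{B1} If $uv$ is real, then $\psi(u)$ and $\psi(v)$ are adjacent in $H$.
\item\label{B2} If $uv$ is virtual, then $\psi(u),\psi(v)\in B$ for some frame $(A,B)$.
\end{enumerate}
The first edge of $J$ can be embedded because $H$ has an adjacent pair and a frame. Suppose that the next vertex $w$ has earlier neighbours $u$ and $v$. Fewer than $3\sigma<T$ vertices have been used, so each of the following choices can be made among unused vertices.

\smallskip
\noindent\textbf{Case 1:} \emph{$uv$ is virtual.} Let $(A,B)$ be its frame. Choose $\psi(w)\in B$ if $w\in I$, and $\psi(w)\in A$ otherwise.

\smallskip
\noindent\textbf{Case 2:} \emph{$uv$, $uw$ and $vw$ are all real.} Choose $\psi(w)\in N_H(\psi(u)\psi(v))$.

\smallskip
\noindent\textbf{Case 3:} \emph{$uv$ is real and one of the new edges, say $vw$, is virtual.} Then $v,w\in I$ and $u\notin I$, so $uw$ is real. Take a frame $(A,B)$ showing that $(\psi(u),\psi(v))$ is framed, and choose $\psi(w)\in B$.

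\smallskip
In each case~\ref{B1} and~\ref{B2} are preserved. Now restrict $\psi$ to $U$. The graph $G[U]$ has at most $3\sigma$ vertices and at most $6\sigma$ edges. As $H$ is $9\sigma$-full, we can extend the images of these edges by distinct new vertices.

It remains to add the vertices outside $U$, which we do one at a time. Let $w$ be such a vertex, and let $F$ be the set of vertices used so far, so that $|F|<t$. There is a frame $(A,B)$ with $B$ containing the images of the neighbours of $w$. If $w$ has two neighbours, this follows from~\ref{B2}. If it has only one neighbour $u$, then $\psi(u)$ is adjacent to some vertex $x$, and $(x,\psi(u))$ is framed.

For each of the at most two images $b$, fewer than $t$ of the sets $E(a,b)$ meet $F$. Since $|A|=4t$, there is $a\in A\setminus F$ for which these sets avoid $F$. Map $w$ to $a$, and extend its edges by distinct vertices from the corresponding $2$-element sets. After the last step we have a copy of $G^+$.
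\end{proof}

\section{Hypergraphs with sublinear codegrees}\label{sec:sublinear}

\begin{lemma}\label{lem:sublinear}
For every $\varepsilon>0$ there is $\delta>0$ such that, for sufficiently large $n$, every $G^+$-free $3$-graph $H$ on $n$ vertices with $\Delta_2(H)\le\delta n$ satisfies
\[
|H|\le(\beta+18\sigma+\varepsilon)\binom n2 .
\]
\end{lemma}

\begin{proof}
Put $k_1:=\lfloor\beta\rfloor+9\sigma$ and $k_2:=9\sigma$. Let $N$ be given by Lemma~\ref{lem:sunflower} for $k_1$ and $T$. Choose constants with
\[
1/n\ll\delta\ll\eta_2\ll1/K\ll\eta_1\ll\varepsilon .
\]
For $j\in\{1,2\}$, let $M_j$ and $\gamma_j$ be given by Lemma~\ref{lem:intersect} for $\eta_j$ and $N$.

Call a pair \emph{heavy} if its codegree in $H$ exceeds $K$, and \emph{light} otherwise. These terms always refer to the original $3$-graph $H$. By Lemma~\ref{lem:shadow}, there are at most $2tn^2/K$ heavy pairs. So the set $V_0$ of vertices lying in more than $n/\sqrt K$ heavy pairs has size at most $4tn/\sqrt K$.

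We partition $H$ as follows. The part $H_2$ consists of the hyperedges with at least two light pairs. The part $H_1$ consists of the hyperedges with exactly one light pair, where this pair avoids $V_0$. The part $H_0$ is the rest. Every pair in $\partial H_0$ is heavy or meets $V_0$, so Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:H0}
|H_0|\le6t^2n^2/\sqrt K\le\frac\varepsilon3\binom n2 .
\end{equation}

Fix $j\in\{1,2\}$. We delete hyperedges from $H_j$, writing $H^*$ for the current $3$-graph. Let $L(z)$ be the set of vertices $w$ for which $zw$ is a light pair in $\partial H^*$. Call $z$ \emph{active} if $L(z)\neq\emptyset$. We apply the following operations for as long as possible, using~\ref{C3} only when~\ref{C2} is unavailable.
\begin{enumerate}[label=\textnormal{(C\arabic*)},itemsep=3pt]
\item\label{C1} If a pair in $\partial H^*$ has codegree less than $k_j$ in $H^*$, or is heavy and has codegree less than $2T$ in $H^*$, delete all hyperedges containing it.
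\item\label{C2} If $z$ is active and $|L(z)|<\eta_jn$, delete all hyperedges containing a pair $zw$ with $w\in L(z)$.
\item\label{C3} Suppose that $xz\in\partial H^*$ and $z$ is active. If there is no set $B$ of $N$ vertices adjacent to $x$ in $H^*$ with $z\in B$ and $|\bigcap_{b\in B}L(b)|\ge\gamma_jn$, delete all hyperedges containing $xz$.
\end{enumerate}

\begin{claim}\label{cl:cost}
At most $(k_j+\varepsilon/3)\binom n2$ hyperedges are deleted.
\end{claim}

\begin{proof}
Operation~\ref{C1} deletes at most $k_j\binom n2+4Ttn^2/K$ hyperedges.

Operation~\ref{C2} is applied at most once to each vertex, so it involves at most $\eta_jn^2$ light pairs. For $j=2$, it deletes at most $K\eta_2n^2$ hyperedges. For $j=1$, the shadow of the hyperedges it deletes consists of these light pairs and some heavy pairs. By Lemma~\ref{lem:shadow}, it therefore deletes at most $t(\eta_1+2t/K)n^2$ hyperedges.

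Finally, fix $x$ and suppose that~\ref{C3} is applied to $xz_1,\dots,xz_{M_j}$ in this order, with $z_i$ in the role of $z$. Let $L_i$ be the value of $L(z_i)$ at the $i$th application. Since~\ref{C2} was unavailable, $|L_i|\ge\eta_jn$. Hence some $N$ of the sets $L_i$ have at least $\gamma_jn$ common elements. Consider the earliest of the corresponding $N$ applications. At that time, all $N$ vertices $z_i$ were adjacent to $x$ and satisfied $L(z_i)\supseteq L_i$. So that application was not permitted, a contradiction. Thus~\ref{C3} is applied at most $M_jn$ times, and deletes at most $M_j\delta n^2$ hyperedges.

The claim follows from the choice of constants.
\end{proof}

From now on, $H^*$ is the final $3$-graph, to which no operation applies.

\begin{claim}\label{cl:framed}
Every ordered pair $(x,z)$ with $xz\in\partial H^*$ is framed in $H^*$.
\end{claim}

\begin{proof}
\textbf{Case 1:} \emph{$z$ is active.} Since~\ref{C3} does not apply and $N\ge T$, there is a set $B\ni z$ of $T$ vertices adjacent to $x$ such that $W:=\bigcap_{b\in B}L(b)$ has size at least $\gamma_jn$. For $w\in W$ and $b\in B$, fix a $2$-element set $E(w,b)\subseteq N_{H^*}(wb)$.

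For fixed $b$ and $y$, at most $\Delta_2(H)\le\delta n$ vertices $w$ satisfy $y\in E(w,b)$. We may therefore choose $A\subseteq W$ of size $T$ greedily so that, for each $b\in B$, the sets $E(a,b)$ with $a\in A$ are pairwise disjoint. Indeed, at most $2T^2\delta n<\gamma_jn$ vertices are excluded at each step. Then $(A,B)$ is the required frame.

\smallskip
\noindent\textbf{Case 2:} \emph{$z$ is not active.} Consider a hyperedge of $H^*$ containing $xz$. Both of its pairs at $z$ are heavy. Hence $j=1$, the third pair is light, and $x$ is active. Since~\ref{C3} does not apply with the roles of $x$ and $z$ exchanged, there is a set $A_0\ni x$ of $N$ vertices adjacent to $z$ such that $W_0:=\bigcap_{a\in A_0}L(a)$ has size at least $\gamma_1n$.

For $a\in A_0$ and $w\in W_0$, choose a $k_1$-element subset of $N_{H^*}(aw)$. For each $w$, some $T$ of these $N$ sets form a sunflower. Denote its kernel by $Y_w$. By the pigeonhole principle, there is $W_1\subseteq W_0$ of size at least $2^{-N}\gamma_1n$ such that the sunflowers of all $w\in W_1$ are indexed by the same $T$-element set $A\subseteq A_0$.

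Let $W:=\{w\in W_1:|Y_w|\ge k_1-1\}$, and suppose that $|W|\ge|W_1|/2$. Put
\[
Y:=\bigcup_{w\in W}Y_w,\qquad P:=\{wy:w\in W,\ y\in Y_w\}.
\]
Then $A*P\subseteq H^*$. Fix $a\in A$. For $w\in W$ and $y\in Y_w$, the hyperedge $awy\in H_1$ has the light pair $aw$, so $ay$ is heavy. This shows that $Y$ is disjoint from $W$. Since $a\notin V_0$, it also shows that $|Y|\le n/\sqrt K$. Now $k_1-1\ge\lfloor\beta\rfloor+1$ and $1/K\ll\eta_1$, so $P$ contains a residual by Lemma~\ref{lem:lopsided}. Then $H$ contains $G^+$ by Lemma~\ref{lem:cone}, a contradiction.

Hence we can choose a set $B'$ of $T-1$ vertices in $W_1\setminus W$. For $w\in B'$, each member of its sunflower has at least two elements outside the kernel, so $w$ sees $A$. The vertex $z$ also sees $A$. Indeed, each pair $za$ with $a\in A$ lies in $\partial H^*$ and is heavy, so it has codegree at least $2T$ in $H^*$, and disjoint $2$-element sets can be chosen greedily. Finally, $B'\subseteq L(x)$ and $z\notin L(x)$. Thus $(A,B'\cup\{z\})$ is the required frame.
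\end{proof}

The $3$-graph $H^*$ is $9\sigma$-full and $G^+$-free. By Claim~\ref{cl:framed} and Lemma~\ref{lem:embed}, it is empty. Claim~\ref{cl:cost} now gives $|H_j|\le(k_j+\varepsilon/3)\binom n2$ for $j\in\{1,2\}$. Adding~\eqref{eq:H0} completes the proof.
\end{proof}

\section{Hyperedges containing a huge pair}\label{sec:huge}

\subsection{Huge pairs at vertices of large degree}

\begin{lemma}\label{lem:high}
For all $\varepsilon,\delta>0$ there is $D$ such that the following holds for sufficiently large $n$. Let $H$ be a $G^+$-free $3$-graph on $n$ vertices. Let $Q$ be the graph of pairs of codegree greater than $\delta n$, and let $Y$ be the set of vertices of degree greater than $D$ in $Q$. Then at most $(\beta+\varepsilon)n^2$ hyperedges contain an edge of $Q$ that meets $Y$. If $G$ is bipartite, the bound improves to $(\sigma-1+\varepsilon)n^2$.
\end{lemma}

\begin{proof}
Let $k:=\sigma$ if $G$ is bipartite, and $k:=\lfloor\beta\rfloor+1$ otherwise. Put $\eta:=\varepsilon/(2t)$, and choose $1/D\ll1/D_0\ll\eta,\delta$. Let $Y_0\supseteq Y$ be the set of vertices of degree greater than $D_0$ in $Q$. Lemma~\ref{lem:shadow} gives $|Q|\le2tn/\delta$, so $|Y_0|\le\eta n$ and $|Y|\le4tn/(\delta D)$.

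For distinct $x,z\notin Y_0$, let
\[
C(x,z):=\{y\in Y: xy\in Q,\ xyz\in H\}.
\]
Call the ordered pair $(x,z)$ \emph{rich} if $|C(x,z)|\ge k$. Suppose that at least $\eta n^2$ ordered pairs are rich. For fixed $x$, the set $C(x,z)$ takes at most $2^{D_0}$ values. Let $C_x$ be a most frequent value among the rich pairs $(x,z)$, if there are any. The sets
\[
W_z:=\{x:(x,z)\text{ is rich and }C(x,z)=C_x\}
\]
have total size at least $2^{-D_0}\eta n^2$. Thus linearly many of them have size at least $2^{-D_0-1}\eta n$.

By Lemma~\ref{lem:intersect}, there is a $t$-element set $Z$ such that $W:=\bigcap_{z\in Z}W_z$ has size at least $\gamma n$, where $\gamma>0$ does not depend on $D$. The sets $W,Y,Z$ are disjoint, and $P:=\{xy:x\in W,\ y\in C_x\}$ satisfies $Z*P\subseteq H$. Since $D$ is large, Lemmas~\ref{lem:lopsided} and~\ref{lem:cone} give a copy of $G^+$. This contradiction shows that fewer than $\eta n^2$ ordered pairs are rich.

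Write each hyperedge to be counted as $xyz$, with $y\in Y$ and $xy\in Q$. At most $(k-1)n^2$ of them have $x,z\notin Y_0$ with $(x,z)$ not rich. In each of the others, every pair either meets $Y_0$ or underlies a rich pair. By Lemma~\ref{lem:shadow}, there are at most $2t\eta n^2=\varepsilon n^2$ such hyperedges.
\end{proof}

\subsection{Links in a graph of bounded degree}
Given a $3$-graph $H$ and a graph $Q'$ on the same vertex set, write
\begin{equation}\label{eq:link}
P_z:=\{xy\in Q':xyz\in H\}.
\end{equation}

\begin{lemma}\label{lem:low}
Fix $\varepsilon>0$ and $D\ge1$. Let $H$ be a $G^+$-free $3$-graph on $n$ vertices, and let $Q'$ have maximum degree at most $D$. Then all but $O_{\varepsilon,D}(1)$ vertices $z$ satisfy
\[
|P_z[X]|\le\beta|X|+\varepsilon n\qquad\text{for every }X\subseteq V(H).
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<1$ and that $n$ is large. Then $\ex(m,\RR)\le\beta m+\varepsilon n/2$ for all $m\le n$. Put $\eta:=\varepsilon/(2^{t^2+1}tD)$, and let $z$ be a vertex for which the inequality fails.

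We delete vertices from $P_z$ as follows. Whenever a connected graph on between $2$ and $t$ vertices occurs but does not have $\eta n$ vertex-disjoint copies, delete the vertices of a maximal disjoint collection of its copies. Each graph is treated at most once, so at most $2^{t^2}t\eta nD=\varepsilon n/2$ edges are lost. By the choice of $z$, the remaining graph contains some $R\in\RR$.

Let $R$ have $q$ components. Each component has at least $\eta n$ disjoint copies in $P_z$, so there are at least $(\eta n/2)^q$ embeddings of $R$ into $P_z$. On the other hand, the set $\Omega_R$ of embeddings of $R$ into $Q'$ has size at most $(nD^t)^q$. Thus the embeddings into $P_z$ form a proportion at least $(\eta/(2D^t))^t$ of $\Omega_R$.

If sufficiently many vertices $z$ gave the same $R$, Lemma~\ref{lem:intersect} would yield one copy of $R$ lying in $P_z$ for $t$ different vertices $z$. This contradicts Lemma~\ref{lem:cone}. Since $\RR$ is finite, the lemma follows.
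\end{proof}

\section{The bipartite case}\label{sec:bip}

In this section, $G$ is bipartite. We first strengthen Lemma~\ref{lem:sublinear}.

\begin{lemma}\label{lem:bipsub}
For every $\varepsilon>0$ there is $\delta>0$ such that, for sufficiently large $n$, every $G^+$-free $3$-graph $H$ on $n$ vertices with $\Delta_2(H)\le\delta n$ has at most $\varepsilon n^2$ hyperedges.
\end{lemma}

\begin{proof}
Otherwise $|\partial H|\ge\varepsilon n^2/t$ by Lemma~\ref{lem:shadow}. By the supersaturation theorem of Erd\H os and Simonovits~\cite{ES}, the bipartite graph $G$ has at least $cn^{v(G)}$ embeddings into $\partial H$, where $c>0$ depends only on $\varepsilon$ and $G$. Choose $f(e)\in N_H(e)$ for each $e\in\partial H$.

Only $O(n^{v(G)-1})$ embeddings contain both an edge $e$ and the vertex $f(e)$. Next we count the embeddings in which two given edges $e\neq e'$ receive the same value of $f$. Write $e'=ww'$ with $w\notin e$. Once all vertices other than $w$ are embedded, $f(e)$ is known, and there are at most $\delta n$ choices for $w$. So there are at most $t^2\delta n^{v(G)}$ embeddings of this second kind in total. For small $\delta$, some embedding is of neither kind, and $f$ extends it to a copy of $G^+$.
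\end{proof}

\begin{lemma}\label{lem:biplow}
Fix $D\ge1$. Let $H$ be a $G^+$-free $3$-graph on $n$ vertices, and let $Q'$ have maximum degree at most $D$. Then the graphs in~\eqref{eq:link} satisfy
\[
\sum_z|P_z|\le\Bigl(\frac\beta4+\sigma-1+o(1)\Bigr)n^2 .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For each $z$, repeatedly remove from $P_z$ a vertex of degree less than $\sigma$, and let $X_z$ be the set of vertices that remain. At most $(\sigma-1)n$ edges are lost. Define a digraph $\Gamma$ by putting $x\to z$ when $x\in X_z$. By Lemma~\ref{lem:low},
\begin{equation}\label{eq:arcs}
\sum_z|P_z|\le\beta|\Gamma|+(\sigma-1+\eta)n^2+O(n).
\end{equation}

\begin{claim}\label{cl:digraph}
Only $O(1)$ vertices have both in-degree and out-degree at least $\eta n$ in $\Gamma$.
\end{claim}

\begin{proof}
Suppose that there are sufficiently many such vertices. Since $Q'$ has bounded degree, we may choose many of them at pairwise distance at least $3$ in $Q'$. For each, consider the product of its in-neighbourhood and its out-neighbourhood, as a subset of $V(H)^2$. Lemma~\ref{lem:intersect} gives a set $W_1$ of $t$ chosen vertices with linearly many common in-neighbours and linearly many common out-neighbours.

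Choose $t$ common in-neighbours $W_0$ and $t$ common out-neighbours $W_2$ greedily, so that all $3t$ vertices are at pairwise distance at least $3$ in $Q'$. All arcs from $W_0$ to $W_1$, and from $W_1$ to $W_2$, are present.

Let $S$ be a minimum crosscut and $I:=S\cap V(G)$. Let $V_1$ be one side of a bipartition of $G$. Divide the other side into the set $V_0$ of vertices with all neighbours in $I$ and the remaining set $V_2$. Map $V_i$ injectively into $W_i$ for each $i$. Every edge of $G$ becomes an arc.

Each vertex is the tail of at most $\sigma$ of these arcs. Indeed, a vertex outside $I$ has degree at most $|I|+|E(G-I)|=\sigma$. A vertex of $I$ can be a tail only if it lies in $V_1$. Its out-neighbours are then ends in $V_2$ of distinct edges of $G-I$, so there are at most $\sigma$ of them.

For an arc $x\to z$, at least $\sigma$ neighbours $x'$ of $x$ in $Q'$ satisfy $xx'z\in H$. We can therefore extend the arcs with tail $x$ by distinct neighbours of $x$ in $Q'$. By the distance condition, these vertices avoid $W_0\cup W_1\cup W_2$ and are different for different tails. We obtain a copy of $G^+$, a contradiction.
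\end{proof}

Let $V^-$ be the set of vertices of in-degree less than $\eta n$. Let $V^+$ be the set of other vertices of out-degree less than $\eta n$. By Claim~\ref{cl:digraph}, all but $2\eta n^2+O(n)$ arcs go from $V^-$ to $V^+$. Hence $|\Gamma|\le(1/4+2\eta)n^2+O(n)$. Since $\eta$ was arbitrary, the lemma follows from~\eqref{eq:arcs}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bip}]
For the lower bound, take an extremal $\RR$-free graph $P$ on $\lceil n/2\rceil$ vertices and a disjoint set $Z$ of size $\lfloor n/2\rfloor$. Then $Z*P$ is $G^+$-free by Lemma~\ref{lem:cone}, and it has $(\beta/4+o(1))n^2$ hyperedges.

For the upper bounds, fix $\varepsilon>0$. Choose $\delta$ from Lemma~\ref{lem:sublinear}, small enough also for Lemma~\ref{lem:bipsub} if $G$ is bipartite. Let $H$ be a $G^+$-free $3$-graph on $n$ vertices. Take $D$, $Q$ and $Y$ as in Lemma~\ref{lem:high}, and let $Q'$ consist of the edges of $Q$ that avoid $Y$. Then $Q'$ has maximum degree at most $D$.

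The hyperedges containing no edge of $Q$ form a $3$-graph of maximum codegree at most $\delta n$. Those containing an edge of $Q\setminus Q'$ are counted by Lemma~\ref{lem:high}. At most $\sum_z|P_z|$ hyperedges contain an edge of $Q'$. Lemmas~\ref{lem:sublinear}, \ref{lem:high} and~\ref{lem:low} therefore give
\[
|H|\le(\beta+18\sigma+\varepsilon)\binom n2+2(\beta+\varepsilon)n^2+O(n).
\]
If $G$ is bipartite, Lemmas~\ref{lem:bipsub}, \ref{lem:high} and~\ref{lem:biplow} give
\[
|H|\le\varepsilon n^2+(\sigma-1+\varepsilon)n^2+\Bigl(\frac\beta4+\sigma-1+o(1)\Bigr)n^2 .
\]
As $\varepsilon$ was arbitrary, both upper bounds follow.

Finally, if $G$ is not a star, then $\sigma\ge2$. By Lemma~\ref{lem:biclique}, $\beta\ge1$ and $\sigma\le2\beta$. Thus $5\beta+18\sigma\le41\beta$, which gives the last assertion of Theorem~\ref{thm:main}.
\end{proof}

For the corollaries we use two standard facts. A graph with $m$ vertices and more than $(r-1)m$ edges has a subgraph of minimum degree at least $r$, and so contains every tree with at most $r$ edges. Also, there are regular graphs of every degree with arbitrarily large girth~\cite{ESa}.

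\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Call the vertices of degree $k$ in $A_k$ and $B_k$ \emph{hubs}. A crosscut that misses a hub has at least $k$ vertices. A crosscut containing all hubs consists of the hubs and the new vertices on the edges of the triangle $abc$, or of the $4$-cycle, respectively. Hence $\sigma(A_k)=5$ and $\sigma(B_k)=8$.

The $3$-graph $Z*K_{k-1,m}$ is $3$-partite with a part $C$ of size $k-1$. In a copy of $A_k^+$, the vertices $a,b,c$ would lie in different parts, so one of them would lie in $C$. The hub adjacent to it would lie outside $C$, and its $k$ hyperedges would need $k$ different vertices of $C$. This is impossible. By Lemma~\ref{lem:cone}, $\beta(A_k)\ge k-1$, and Theorem~\ref{thm:main} gives the first bound.

By Theorems~\ref{thm:main} and~\ref{thm:bip}, it remains to show that $\beta(B_k)=(k-1)/2$. If a crosscut avoids the four vertices of the cycle, its residual contains a $4$-cycle. Otherwise it misses a hub, which has degree $k$ in the residual. So $(k-1)$-regular graphs of girth at least five contain no residual, and $\beta(B_k)\ge(k-1)/2$.

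For the reverse inequality, let $I$ consist of one vertex of the cycle, the leaves at its hub, and the other three hubs. The corresponding residual $R$ is the disjoint union of a star with $k$ edges, a tree with seven edges, and a matching. Suppose that $P$ is $\RR(B_k)$-free, with $m$ vertices and at least $((k-1)/2+\varepsilon)m$ edges, where $\varepsilon>0$ is fixed and $m$ is large. Then $P$ contains the star. By~\ref{A2} with $s=8$, and since $k\ge27$, more than $6m$ edges remain after deleting any set of at most $t$ vertices. We can thus embed the other components of $R$ one at a time, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Write $\varphi=\varphi(G)$ and put $d:=\lfloor2\beta\rfloor+1$. A sufficiently large $d$-regular graph of girth greater than $t$ contains the residual of some crosscut $S'$. This residual is a forest of maximum degree at most $d$. So every vertex of $G^+$ outside $S'$ lies in at most $d$ hyperedges.

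Let $S$ be a minimum crosscut. For each vertex of $S'\setminus S$, choose a hyperedge containing it. These hyperedges are distinct, and each contains a vertex of $S\setminus S'$. Hence $|S'\setminus S|\le d|S\setminus S'|$. Using $\beta\ge1$, we obtain
\[
\varphi\le|S'|\le d\sigma\le(2\beta+1)(\beta+1)\le6\beta^2 .
\]
As $4\sqrt6<10$, the lower bound follows from Theorem~\ref{thm:main}.

Now take a crosscut of size $\varphi$ whose residual $R$ is a forest, and let $U$ be given by Lemma~\ref{lem:core}. Each vertex of $G$ outside $U$ gives a component of $R$ with at most two edges. The remaining edges of $R$ come from $G[U]$, so there are at most $6\varphi$ of them. Thus every component of $R$ has at most $6\varphi$ edges.

Suppose that $P$ is $\RR$-free, with $m$ vertices and at least $7\varphi m$ edges, where $m$ is large. By~\ref{A2}, more than $6\varphi m$ edges remain after deleting any set of at most $t$ vertices. So the components of $R$ can be embedded one at a time, a contradiction. Hence $\beta\le7\varphi$. Since $\sigma\le\varphi$, we have $5\beta+18\sigma\le53\varphi$, and Theorem~\ref{thm:main} gives the upper bound.
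\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results answer Question~\ref{q} and give the order of the coefficient of $n^2$ for every graph of treewidth two. They do not give its exact value. The graphs $B_k$ show that the factor $1/2$ in the lower bound of Theorem~\ref{thm:main} cannot be increased, but we have not optimized the upper bound. We do not know whether
\[
\ex_3(n,G^+)\le\Bigl(\frac{\beta(G)}2+O(\sigma(G))\Bigr)\binom n2
\]
holds for large $n$ when $G$ has treewidth two and is not bipartite.

Equality in~\eqref{eq:crosscut} holds when $\sigma(G)=2$~\cite{KMV2}, and it can fail for treewidth two when $\sigma(G)=5$. This leaves the values $3$ and $4$. More generally, one may ask whether equality holds for every graph of treewidth two with $\varphi(G)=\sigma(G)$. Forests and cycles satisfy this condition. For all graphs of treewidth two that satisfy it, Corollary~\ref{cor:forest} shows that~\eqref{eq:crosscut} is correct up to an absolute constant factor.

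\end{document}
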